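% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\define\uu{\bold u}
\define\Uz{U_{\zeta}}
\define\kk{\Bbbk}
\define\TT{\Cal T}
\define\OO{\Cal O}
\define\EE{\Cal E}
\define\HH{\Cal H}
\define\LL{\Cal L}
\define\GG{\Cal G}
\define\End{\operatorname{End}}
\define\Hom{\operatorname{Hom}}
\define\Ext{\operatorname{Ext}}
\define\ch{\operatorname{ch}}
\define\Pic{\operatorname{Pic}}
\TagsOnRight
\NoBlackBoxes
\document

\topmatter
\title Endotrivial Modules for Frobenius Kernels\endtitle
\abstract We classify the endotrivial modules for the Frobenius kernels of a simple simply connected group of rank at least two, in every characteristic, and for the corresponding Frobenius--Lusztig kernels at odd roots of unity. Apart from the first kernel of $SL_3$ in characteristic $2$, they are the syzygies of the trivial module, up to projective summands. The quantum case rests on a splitting of the Frobenius map, found in rank one by Chin and Krop. We conclude by proving that the group of endotrivial modules of any finite group scheme is finitely generated, which settles a question of Carlson and Nakano.
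\endabstract
\endtopmatter

\head \S 0 Introduction\endhead

E. Dade introduced in [Da] the notion of an endotrivial module. A finite-dimensional module $M$ over a finite-dimensional Hopf algebra $H$ is {\it endotrivial} if $\End_\kk M$ is the direct sum of the trivial module $\kk$ and a projective module. We write $\TT(H)$ for the group of invertible objects of the stable module category. Its elements are represented by endotrivial modules. For group algebras L. Puig [Pu] proved that $\TT(H)$ is finitely generated, and J. Carlson and J. Th\'evenaz [CT] completed its computation for $p$-groups.

The study of group schemes was begun by J. Carlson and D. Nakano [CN 1,2]. They computed $\TT$ for Frobenius kernels of proper parabolic subgroups of a reductive group $G$ and of their unipotent radicals. For the kernels $G_r$ themselves they determined which simple, Weyl and tilting modules are endotrivial. They also showed that a finite group scheme has only finitely many endotrivial modules of each dimension, and offered this as evidence that $\TT$ is always finitely generated. As far as we know, both the computation of $\TT$ for $G_r$ and finite generation have remained open. We solve these two problems, the first in rank at least two, where we also treat the quantum kernels.

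Let $\kk$ be algebraically closed. Let $R$ be an irreducible root system of rank at least two, with weight lattice $X$ and $N$ positive roots. The symbols $\uu$ and $q$ have one of two meanings.
\roster
\item"(M)" The characteristic is $p>0$, $G$ is the simply connected group of type $R$, $\uu$ is the distribution algebra of $G_r$ for some $r\ge1$, and $q=p^r$.
\item"(Q)" The characteristic is zero, and $\zeta$ is a root of unity of odd order $\ell\ge3$, prime to $3$ in type $G_2$. We let $\Uz$ be Lusztig's quantum algebra [Lu 1] modulo the relations $K_i^\ell=1$. Then $\uu$ is its subalgebra generated by the $E_i,F_i,K_i$, and $q=\ell$.
\endroster

The plan of the paper is the following. Section 1 adapts an idea of W. Chin and L. Krop [CK]. For $\frak{sl}_2$ they split the Frobenius map, wrote $\Uz$ as a smash product $\uu\#U(\frak{sl}_2)$, and studied the kernel through the resulting action of the classical Lie algebra. We use such a splitting in arbitrary rank to extend every endotrivial $\uu$-module to $\Uz$. The module thereby acquires a weight grading and Weyl group symmetries, which carry information from rank one to all roots. In case (M) conjugation by $G$ serves the same purpose.

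In Section 2 we find the restrictions of an endotrivial module to the root subalgebras, and show by a character argument that they are compatible. Section 3 assembles them. The outcome, Theorem 1, is that $\TT(\uu)\simeq\Bbb Z$, except that $\TT(\uu)\simeq\Bbb Z^2$ when $R=A_2$ and $q=2$. There is no lower bound on $p$ or $\ell$ in terms of the Coxeter number. Rank one behaves differently (see [CN 1]) and is not discussed.

Section 4 treats an arbitrary finite group scheme. It is independent of Sections 1--3. Root subgroups are replaced by the projective family of all commutative unipotent subgroups, and weights by line bundles on that family. Finite generation is Theorem 2.

Some of our tools have close relatives in the literature. Lemma 2 is in the tradition of the freeness criteria of [AM] and [CPS], and our analysis of $\uu^+$ overlaps in case (M) with [CN 1]. Line bundles were related to endotrivial modules in [BBC] and [Ba], and bundles on varieties of elementary subalgebras were constructed in [CFP]. Deducing finite generation from a bound on dimensions follows [Pu].

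We close with some conventions. Modules are finite-dimensional unless they occur as sections of sheaves. We write $\uu=\uu^-\uu^0\uu^+$ for the triangular decomposition, and $\Omega$ for the syzygy operator. The algebra $\uu$ is graded by $X$, and ``graded" refers to this grading. The trivial module of a graded local subalgebra, placed in degree $\lambda$, is $\kk_\lambda$. We write $M\sim M'$ if two graded modules are isomorphic after free summands are removed. We use freely that a graded indecomposable module is indecomposable, and that its grading is unique up to isomorphism and shift [GG].

\head \S 1 Splitting the Frobenius Map\endhead

Consider first case (Q). Let $\frak g$ be the simple Lie algebra of type $R$ and let $\operatorname{Fr}\colon\Uz\to U(\frak g)$ be the Frobenius map. Then $\rho=(I\otimes\operatorname{Fr})\Delta$ makes $\Uz$ a comodule algebra over $U(\frak g)$, with algebra of coinvariants $\uu$ ([Lu 1], [An]; see [CK, \S1]).

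For $\frak{sl}_2$ the next lemma is [CK, Theorem 1], where the section is given by divided powers. We follow that proof, with Levi's theorem in place of the explicit computation.

\proclaim{Lemma 1} In case (Q) there is an action of $\frak g$ on $\uu$ by derivations $D_x$ such that $\Uz\simeq\uu\#U(\frak g)$ by an isomorphism which is the identity on $\uu$.
\endproclaim
\demo{Proof} Let $L$ consist of the $y\in\Uz$ with $\rho(y)=y\otimes1+1\otimes\bar y$ for some $\bar y\in\frak g$. This is a Lie algebra under the commutator, and $y\mapsto\bar y$ is a Lie homomorphism with kernel $\uu$. So $L$ is finite-dimensional. Since $K_i^\ell=1$, the elements $E_i^{(\ell)}$ and $F_i^{(\ell)}$ lie in $L$. Their images are the Chevalley generators, so $L\to\frak g$ is onto.

Levi's theorem provides a Lie section $\gamma$. It extends to a map of comodule algebras $U(\frak g)\to\Uz$. By [DT], $\Uz$ is the smash product for the action $D_x=[\gamma(x),-]$.
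\qed\enddemo

For each simple reflection $s_i$ let $\theta_i$ be the following automorphism of $\uu$. In case (M) it is conjugation by a representative of $s_i$ in $G$. In case (Q) it is Lusztig's automorphism $T_i$.

\proclaim{Proposition 1} Let $M$ be an endotrivial $\uu$-module. Then $M$ admits a grading, and its twist by each $\theta_i$ is isomorphic to $M$. In case (Q) the action of $\uu$ on $M$ extends to $\Uz$.
\endproclaim
\demo{Proof} (Q) A derivation $\delta\colon\uu\to\kk$ at the counit vanishes on $K_i$, because $K_i^\ell=1$. It vanishes on $E_i$ and $F_i$, because $K_i$ conjugates them by scalars different from $1$. Thus $H^1(\uu,\kk)=0$, and so $\Ext^1_\uu(M,M)=H^1(\uu,\End_\kk M)=0$.

Write $a_M$ for the operator of $a\in\uu$ on $M$. Consider the Lie algebra
$$\frak l=\{(x,\phi)\in\frak g\times\frak{gl}(M)\mid[\phi,a_M]=(D_xa)_M\text{ for all }a\in\uu\}.$$
For $x\in\frak g$ the map $a\mapsto(D_xa)_M$ is a derivation of $\uu$ into $\End_\kk M$. It is inner, since $\Ext^1_\uu(M,M)=0$. Hence $\frak l\to\frak g$ is onto, and it splits by Levi's theorem. A splitting makes $M$ a module over $\uu\#U(\frak g)=\Uz$.

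A finite-dimensional $\Uz$-module is the sum of its weight spaces, with weights in $X$ ([APW, 9.12], [AW]). This gives the grading. Lusztig's symmetries of an integrable module [Lu 2, Chapters 37, 41] identify $M$ with its twists by the $\theta_i$.

(M) Twisting by $G(\kk)$ permutes the isomorphism classes of endotrivial modules of dimension $\dim M$. These are finite in number [CN 2], and $G(\kk)$ has no proper subgroup of finite index. So $M$ is isomorphic to all its twists.

Let $T$ be the maximal torus of $G$. The pairs $(t,\phi)\in T\times GL(M)$ with $\phi a_M\phi^{-1}=(\operatorname{Ad}(t)a)_M$ for all $a$ form an algebraic group mapping onto $T$. A maximal torus $T'$ of this group also maps onto $T$, so $X\subset X(T')$. The weight spaces of $T'$ grade $M$ by $X(T')$. Translating each coset of $X$ into $X$ gives the required grading.
\qed\enddemo

\head \S 2 Restriction to Root Subalgebras\endhead

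Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. The root subalgebra of a simple root is the distribution algebra of the $r$-th kernel of the root subgroup in case (M), and $\kk[E_i]\simeq\kk[t]/(t^\ell)$ in case (Q). Let $\uu_j$ be the image of the root subalgebra of $\alpha_{i_j}$ under $\theta_{i_1}\cdots\theta_{i_{j-1}}$. Its character is $[q]_{\beta_j}$, where
$$[q]_\beta=1+e^\beta+\dots+e^{(q-1)\beta}.$$

For $a\le b$ put $\uu[a,b]=\uu_a\uu_{a+1}\cdots\uu_b$. We recall the standard facts about these spaces ([Ja, II.1, II.3], [Lu 1], [DK]). Each $\uu[a,b]$ is a graded local Frobenius algebra whose socle is its top weight space. Multiplication from the tensor product of its factors, taken in any order, is bijective. Also $\uu[1,N]=\uu^+$, and $\uu$ is free over every $\uu[a,b]$. In case (M) the algebra $\uu[a,b]$ belongs to a subgroup scheme, which is commutative when $b=a+1$. In case (Q) the assertions follow from the PBW filtration, whose graded algebra is a truncated skew polynomial ring.

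Let $A$ be one of these algebras, with radical $J$ and socle $\kk\sigma$. On a free module $F$ the kernel of $\sigma$ is $JF$, and $\sigma F$ is the subspace killed by $J$. For any module, the rank of $\sigma$ is the number of free summands.

For $1<b\le N$ let $w=s_{i_1}\cdots s_{i_{b-1}}$. Define $f_b(\lambda)$ to be minus the sum of the coefficients in $w^{-1}\lambda$ of the simple roots other than $\alpha_{i_b}$. Now $w^{-1}\beta_b=\alpha_{i_b}$, while $w^{-1}\beta_j$ for $j<b$ is a negative root different from $-\alpha_{i_b}$. Hence
$$f_b(\beta_b)=0,\qquad f_b(\beta_j)>0\quad(j<b).$$

\proclaim{Lemma 2} Let $a<b$, $A=\uu[a,b]$, $B=\uu[a,b-1]$ and $C=\uu_b$. Let $M$ be a graded $A$-module with $M|_B\sim\kk_\lambda$ and $M|_C\sim\Omega^c\kk_\mu$. If $f_b(\lambda)=f_b(\mu)$, then $M\sim\kk_\lambda$.
\endproclaim
\demo{Proof} We may assume that $\lambda=0$ and that $M$ has no free summand. Let $\sigma$ and $\tau$ span the socles of $B$ and $C$. Each of $\sigma\tau$ and $\tau\sigma$ spans the socle of $A$, so both annihilate $M$.

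Let $M[s]$ be the sum of the components $M_\nu$ with $f_b(\nu)=s$. It is a direct summand of $M|_C$, and it is free for $s\ne0$. Write $M|_B=\kk_0\oplus F$ with $F$ graded free, and let $J$ be the radical of $B$. The action of $J$ strictly raises $s$.

Suppose the least $s$ with $M[s]\ne0$ is negative. Then $M[s]\subset F$ and $M[s]\cap JF=0$, so $\sigma$ is injective on $M[s]$. As $\tau M[s]\ne0$, we get $\sigma\tau M\ne0$, a contradiction.

Suppose the greatest such $s$ is positive. Then $M[s]\subset F$ is killed by $J$, so $M[s]\subset\sigma F$. As $\tau M[s]\ne0$, we get $\tau\sigma M\ne0$, again a contradiction.

Thus $M=M[0]$ and $JM=0$. This forces $F=0$.
\qed\enddemo

We regard characters as functions on the complex torus $\Bbb T=\Hom(X,\Bbb C^\times)$. The function $[q]_\beta$ vanishes at $t$ exactly when $e^\beta(t)$ is a $q$-th root of unity other than $1$. If $\beta=\beta_j$ and $M|_{\uu_j}\sim\Omega^n\kk_\lambda$, then
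$$\ch M\equiv(-1)^ne^\lambda\pmod{[q]_\beta}.\tag 2-1$$

\proclaim{Proposition 2} Let $M$ be a graded endotrivial $\uu$-module. For $1\le j<N$ there are $n_j\in\Bbb Z$ and $\xi_j\in X$ such that
$$M|_{\uu[j,j+1]}\sim\Omega^{n_j}\kk_{\xi_j}.$$
\endproclaim
\demo{Proof} (M) The restriction is endotrivial for a commutative unipotent group scheme. By Dade's theorem [Da], extended to group schemes in [CN 1], it is a syzygy of $\kk$ plus a free module. Uniqueness of gradings gives the assertion.

(Q) We begin in rank one. Let $\alpha=\alpha_i$ and let $D$ be the Hopf subalgebra generated by $\uu^0$ and $E_i$. Its indecomposable modules are Jordan blocks for $E_i$ of size at most $\ell$, and the projective ones are those of size $\ell$. Since $M|_D$ is endotrivial, its stable endomorphism ring is $\kk$. So exactly one block has size $s<\ell$.

Choose a unitary point $t\in\Bbb T$ with $e^\alpha(t)=\exp(2\pi\sqrt{-1}/\ell)$. The character of $\End_\kk M$ takes the value $|\ch M(t)|^2$ at $t$, and it is congruent to a monomial modulo $[\ell]_\alpha$. Therefore
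$$1=|\ch M(t)|=\frac{\sin(\pi s/\ell)}{\sin(\pi/\ell)},$$
and $s$ is $1$ or $\ell-1$. By Proposition 1 the same holds for the generator of every $\uu_j$. Hence $M|_{\uu_j}\sim\Omega^n\kk_\lambda$ for some $n$ and $\lambda$ depending on $j$.

Now put $B=\uu_j$, $C=\uu_{j+1}$, $\gamma=\beta_j$ and $\beta=\beta_{j+1}$. Applying a power of $\Omega$ and a shift to $M|_{\uu[j,j+1]}$, we obtain a module $M'$ with $M'|_B\sim\kk_0$ and $M'|_C\sim\Omega^c\kk_\mu$. By (2-1), $e^\mu(t)=(-1)^c$ whenever $e^\beta(t)$ and $e^\gamma(t)$ are both nontrivial $\ell$-th roots of unity.

The map $(e^\beta,e^\gamma)\colon\Bbb T\to(\Bbb C^\times)^2$ is onto, and $e^\mu$ is constant on one of its fibers. So $e^\mu$ is trivial on its kernel, and $\mu=a\beta+b\gamma$ with $a,b\in\Bbb Z$. Keep $e^\beta(t)$ fixed and compare the values $e^\gamma(t)=\omega$ and $\omega^2$, where $\omega$ is a primitive $\ell$-th root of unity. This gives $b=m\ell$ for an integer $m$.

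Over $B$ we have $\Omega^2\kk_0=\kk_{\ell\gamma}$. Hence
$$(\Omega^{2m}M')|_B\sim\kk_{m\ell\gamma},\qquad(\Omega^{2m}M')|_C\sim\Omega^{c+2m}\kk_\mu.$$
As $f_{j+1}(\mu)=f_{j+1}(m\ell\gamma)$, Lemma 2 shows that $\Omega^{2m}M'\sim\kk_{m\ell\gamma}$.
\qed\enddemo

To compare the weights $\xi_j$ we differentiate (2-1). For $\chi=\sum m_\nu e^\nu$ put $\partial\chi=\sum m_\nu e^\nu\nu$, a function on $\Bbb T$ with values in $X\otimes\Bbb C$. The operator $\partial$ is a derivation, and $\partial[q]_\beta$ takes values in $\Bbb C\beta$. So if $\chi\equiv\pm e^\lambda$ modulo $[q]_\beta$ and $[q]_\beta(t)=0$, then $\chi(t)\ne0$ and
$$\partial\chi(t)/\chi(t)\in\lambda+\Bbb C\beta.\tag 2-2$$
In particular, the affine line $\lambda+\Bbb C\beta$ depends only on $\chi$ and $\beta$.

\proclaim{Proposition 3} Unless $R=A_2$ and $q=2$, the pair $(n_j,\xi_j)$ in Proposition 2 does not depend on $j$.
\endproclaim
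\demo{Proof} Take $\chi=\ch M$. Each positive root $\beta$ has a line $\Lambda_\beta$ as above, and $\xi_j$ is the unique common point of $\Lambda_{\beta_j}$ and $\Lambda_{\beta_{j+1}}$. By (2-2), the lines of a set of roots are concurrent whenever the corresponding functions $[q]_\beta$ have a common zero. Distinct positive roots are linearly independent, so any two of the lines meet. We claim that all of them pass through one point.

Suppose the rank is at least three. Two of the lines meet at a point $\xi$ and span a plane $\Pi$. A line not parallel to $\Pi$ meets both of them, so it passes through $\xi$. At least one such line exists. Every other line lies in $\Pi$ and meets that one, necessarily at $\xi$.

Suppose the rank is two and $q\ge3$. Let $\beta$, $\gamma$ and $\beta+\gamma$ be positive roots. A point at which $e^\beta=e^\gamma$ is a primitive $q$-th root of unity is a common zero of their three functions. By induction on height, every line passes through the common point of the lines of the two simple roots.

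Finally let $q=2$ and let $R$ be $B_2$ or $G_2$, with long simple root $\alpha$ and short simple root $\beta$. Take the values $(e^\alpha,e^\beta)=(-1,-1)$ and $(-1,1)$. The first shows that the lines of the roots of odd height are concurrent. The second shows the same for the roots with odd coefficient of $\alpha$. Both sets contain $\alpha$ and $\alpha+2\beta$, and together they contain all positive roots. This proves the claim.

Thus all $\xi_j$ equal one weight $\xi$. Restricting to $\uu_j$ gives $\Omega^{n_{j-1}}\kk_\xi\simeq\Omega^{n_j}\kk_\xi$ as graded $\uu_j$-modules. The lowest degree of $\Omega^n\kk_\xi$ increases strictly with $n$, so $n_{j-1}=n_j$.
\qed\enddemo

\head \S 3 The Endotrivial Group of $\uu$\endhead

It remains to pass from $\uu^\pm$ to $\uu$. Let $\sigma^\pm$ span the socle of $\uu^\pm$.

\proclaim{Lemma 3} Let $M$ be a graded $\uu$-module without projective summands. If $M|_{\uu^+}\sim\kk_\xi$ and $M|_{\uu^-}\sim\kk_\xi$, then $\dim M=1$.
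\endproclaim
\demo{Proof} Let $\mu$ be maximal among the degrees of $M$ in the dominance order, and suppose $\mu\ne\xi$. The space $M_\mu$ lies in the free part of $M|_{\uu^+}$ and is killed by the radical of $\uu^+$. So it lies in $\sigma^+M$. As $\uu^0$ is commutative and semisimple, there is an eigenvector $m$ for $\uu^0$ with $0\ne v=\sigma^+m\in M_\mu$.

The vector $v$ also lies in the free part of $M|_{\uu^-}$. By maximality of $\mu$ it is not in the radical of that module. Hence $\sigma^-v\ne0$ and $\dim\uu^-v=q^N$.

The module $P=\uu\otimes_{\uu^0}\kk m$ is projective, hence injective. The natural map $\pi\colon P\to M$ takes $z=\sigma^+\otimes m$ to $v$. Since $\uu z=\uu^-z$ has dimension at most $q^N$, the map $\pi$ is injective on $\uu z$. By injectivity of $P$ there is $\pi'\colon M\to P$ with $\pi'(v)=z$. Then $\pi'\pi$ is not nilpotent. By Fitting's lemma a nonzero summand of $P$ is a summand of $M$, a contradiction.

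So $\xi$ is the only maximal degree. Exchanging $\uu^+$ and $\uu^-$ shows that it is the only minimal degree. Thus $M=M_\xi$, and $M|_{\uu^+}$ has no free summand.
\qed\enddemo

\proclaim{Theorem 1} Let $\uu$ be as in (M) or (Q).

(1) Unless $R=A_2$ and $q=2$, every endotrivial $\uu$-module is the direct sum of $\Omega^n\kk$ and a projective module, for a unique $n\in\Bbb Z$. In particular $\TT(\uu)\simeq\Bbb Z$.

(2) If $R=A_2$ and $q=2$, then $\TT(\uu)$ is free abelian of rank two. The classes of $\Omega\kk$ and of the natural module $V$ of $SL_3$ form a basis.
\endproclaim
\demo{Proof} (1) Let $M$ be endotrivial, and grade it by Proposition 1. By Propositions 2 and 3 there are $n$ and $\xi$ with $M|_{\uu_j}\sim\Omega^n\kk_\xi$ for all $j$. Replace $M$ by $\Omega^{-n}M$ and discard projective summands. The new module is graded and endotrivial, and $M|_{\uu_j}\sim\kk_\xi$ for all $j$. Applying Lemma 2 to $\uu[1,b]$ for $b=2,\dots,N$ in turn, we get $M|_{\uu^+}\sim\kk_\xi$.

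Let $\theta=\theta_{i_1}\cdots\theta_{i_N}$. Then $\theta(\sigma^+)$ is the product of $\sigma^-$ and a unit of $\uu^0$. Indeed, in case (M) $\theta(\uu^+)=\uu^-$, and in case (Q) $\theta(E_i)$ is a scalar multiple of some $F_{i'}K_{i'}^{\pm1}$. By Proposition 1, $\sigma^+$ and $\sigma^-$ therefore have the same rank on $M$. Counting dimensions gives $M|_{\uu^-}\sim\kk_{\xi'}$ for some $\xi'$.

Now $\ch M\equiv e^\xi\equiv e^{\xi'}$ modulo every $[q]_\beta$. By (2-2), $\xi-\xi'$ is proportional to every root. The rank is at least two, so $\xi=\xi'$. Lemma 3 shows that $\dim M=1$. The simple $\uu$-modules are indexed by the restricted weights, and only the trivial one has dimension one. So $M\simeq\kk$.

For uniqueness, restrict to $\uu[1,2]$. Its trivial module has a minimal resolution of unbounded rank, so it is not periodic.

(2) Here $\uu[1,2]$ and $\uu[2,3]$ are isomorphic to $\kk[x,y]/(x^2,y^2)$, and $M\mapsto(n_1,n_2)$ is a homomorphism $\TT(\uu)\to\Bbb Z^2$. If $n_1=n_2=0$, restriction to $\uu_2$ gives $\xi_1=\xi_2$, and the proof of (1) shows that $M$ is trivial in $\TT(\uu)$. So the homomorphism is injective. Since $\dim M\equiv(-1)^{n_j}$ modulo $4$, every element of the image has $n_1\equiv n_2$ modulo $2$.

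The module $V$ is endotrivial, because $V\otimes V^*$ is the sum of $\kk$ and the Steinberg module. Its restriction to the subalgebra generated by the matrix units $e_{12},e_{13}$ is $\Omega\kk$, and its restriction to the one generated by $e_{13},e_{23}$ is $\Omega^{-1}\kk$. So $\Omega\kk$ and $V$ map to $(1,1)$ and $\pm(1,-1)$. These form a basis of the lattice $n_1\equiv n_2\pmod 2$.
\qed\enddemo

\proclaim{Corollary} In case (M) every endotrivial $G_r$-module is, up to projective summands, the restriction of a rational $G$-module.
\endproclaim
\demo{Proof} Let $St$ be the $r$-th Steinberg module. The kernel of the evaluation $St^*\otimes St\to\kk$ is a $G$-module representing $\Omega\kk$. Now take duals and tensor products, using $V$ as well in case (2).
\qed\enddemo

\head \S 4 Finite Generation\endhead

In this section $\GG$ is any finite group scheme over an algebraically closed field $\kk$ of characteristic $p>0$, and $H=\kk\GG$ is its group algebra. We assume that $H$ is not semisimple. The letter $E$ denotes a nontrivial commutative unipotent subgroup scheme. We write $M\approx M'$ for isomorphism in the stable category.

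Three known results are needed.
\roster
\item"(a)" There are finitely many endotrivial $H$-modules of any given dimension, up to isomorphism [CN 2].
\item"(b)" The group $\TT(\kk E)$ is generated by $\Omega\kk$ ([Da], [CN 1]). Its order is $1$, $2$ or $\infty$.
\item"(c)" If the thick tensor ideal of the stable category generated by a module $A$ contains $\operatorname{ind}_E^\GG\kk$ for all $E$, then it is the whole category.
\endroster
To see (c), recall that every closed point of $\operatorname{Proj}H^*(\GG,\kk)$ comes from some $E$ [FP 1]. The support of $A$ is closed, so it is the whole space. Supports classify thick tensor ideals by [FP 2] and [BIKP, \S10].

The algebras $\kk E$ are the commutative local sub-bialgebras of $H$ of dimension greater than one. They form a closed subset of a finite union of Grassmannians. By de Jong's theorem [dJ], this set is the image of a smooth projective scheme $Y$, not necessarily connected. Put $\OO=\OO_Y$. We obtain a subbundle of Hopf algebras $\EE\subset H\otimes\OO$ whose fibers $\kk E_y$ run through all the $\kk E$. Points of $Y$ will be closed points.

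Each $\kk E_y$ is a Frobenius algebra over which $H$ is free. By Nakayama's lemma, locally on $Y$ the $\EE$-module $H\otimes\OO$ is free and $\EE$ is isomorphic to its $\OO$-dual $\EE^\vee$. We let $\EE$ act on $\OO$ by the counit.

\proclaim{Lemma 4} If $M|_{E_y}\approx\kk$, then $M\otimes\OO\simeq\OO\oplus\EE^m$ as $\EE$-modules on a neighborhood of $y$.
\endproclaim
\demo{Proof} Choose a basis of a free summand of codimension one in $M|_{E_y}$. It defines a map $\EE^m\to M\otimes\OO$ which is injective on fibers near $y$. On a small affine neighborhood its cokernel $\Cal Q$ is a free $\OO$-module of rank one. The augmentation ideal of $\EE$ acts on $\Cal Q$ by nilpotent functions, hence by zero. The extension splits, because $\Ext^1_\EE(\Cal Q,\EE^\vee)=\Ext^1_\OO(\Cal Q,\OO)=0$.
\qed\enddemo

Let $\TT^0\subset\TT(H)$ consist of the classes $M$ with $M|_{E_y}\approx\kk$ for all $y$.

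\proclaim{Lemma 5} The group $\TT(H)/\TT^0$ is finitely generated.
\endproclaim
\demo{Proof} For an endotrivial $M$ put $Y_n(M)=\{y\mid M|_{E_y}\approx\Omega^n\kk\}$. These sets are open by Lemma 4 applied to $\Omega^{-n}M$, and they cover $Y$ by (b). Taking $M=\kk$, we see that the order of $\TT(\kk E_y)$ divides $Y$ into at most three locally closed strata.

On the stratum of order $o$, the sets $Y_n(M)$ with $n$ taken modulo $o$ form a disjoint open cover. (For $o=\infty$ we let $n$ range over $\Bbb Z$.) So the class of $n$ is constant on each connected component of the stratum. Choosing one point $y$ in each component of each stratum embeds $\TT(H)/\TT^0$ in a finite product of the cyclic groups $\TT(\kk E_y)$.
\qed\enddemo

Fix a complete resolution $P_\bullet$ of $\kk$ by finitely generated projective $H$-modules. For an $H$-module $W$ consider the complex of vector bundles
$$\Cal C(W)=\Cal Hom_\EE(P_\bullet\otimes\OO,W\otimes\OO),$$
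and let $\HH^j(W)$ be its cohomology sheaves. They are coherent. They are the Tate cohomology sheaves of the $\EE$-module $W\otimes\OO$, and locally projective summands contribute nothing to them. In particular $\HH^0(W)$ is the sheaf of $\EE$-maps $\OO\to W\otimes\OO$ modulo those which locally factor through a projective.

An endomorphism of $\OO$ which factors through a projective vanishes at every point, since no $E_y$ is trivial. Therefore $\HH^0(\kk)=\OO$.

\proclaim{Lemma 6} For $M\in\TT^0$ the sheaf $\LL_M=\HH^0(M)$ is invertible, and
$$\HH^j(M\otimes W)\simeq\LL_M\otimes\HH^j(W)$$
for all $j$ and $W$. The map $M\mapsto\LL_M$ is a homomorphism $\TT^0\to\Pic Y$.
\endproclaim
\demo{Proof} A local $\EE$-map $\iota\colon\OO\to M\otimes\OO$ induces a map $\HH^j(W)\to\HH^j(M\otimes W)$. The tensor product of a projective with $W$ is projective, so this map depends only on the class of $\iota$ in $\LL_M$. We obtain a global pairing $\LL_M\otimes\HH^j(W)\to\HH^j(M\otimes W)$.

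By Lemma 4, locally there is a split injection $\iota$ with free cokernel. Its class freely generates $\LL_M$, and the map it induces is bijective. So the pairing is an isomorphism. For the last assertion take $j=0$ and $W\in\TT^0$.
\qed\enddemo

\proclaim{Lemma 7} Only finitely many classes $M\in\TT^0$ have $\LL_M\in\Pic^0Y$.
\endproclaim
\demo{Proof} Put $\Cal I=\Cal Hom_\EE(H\otimes\OO,\OO)$. This is a vector bundle with an action of $H$, and its fiber at $y$ is $\operatorname{ind}_{E_y}^\GG\kk$. Let $\OO(1)$ be very ample. Choose a set $I$ of $\dim Y+1$ consecutive integers, so large that $\Cal I(i)$ has no higher cohomology for $i\in I$. Put
$$A_i=H^0(Y,\Cal I(i)),\qquad A=\bigoplus_{i\in I}A_i.$$

The sheaves $\OO(i)$, $i\in I$, generate the bounded derived category of $Y$ as a thick subcategory [Or, Theorem 4]. Apply the exact functor $R\Gamma(Y,\Cal I\otimes-)$ to the skyscraper sheaves. It follows that every $\operatorname{ind}_{E_y}^\GG\kk$ lies in the thick subcategory generated by $A$.

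Let $S$ be the direct sum of the simple $H$-modules. By (c), $S\otimes A$ generates the stable category as a thick subcategory. So $S^*$ is obtained from it by finitely many shifts, cones and summands. The long exact sequences of Tate cohomology then give a constant $c$ such that, for all $M$,
$$\dim\hat H^0(\GG,M\otimes S^*)\le c\sum_{|j|\le c}\dim\hat H^j(\GG,M\otimes S\otimes A).\tag 4-1$$

By adjunction and the tensor identity, $\Cal C(W)=\Hom_H(P_\bullet,W\otimes\Cal I)$. The \v Cech complex of $\Cal I(i)$ for a finite affine cover of $Y$ is a finite resolution of $A_i$. The resulting double complex has finitely many columns, and it yields a convergent spectral sequence
$$H^s(Y,\HH^t(W)(i))\Longrightarrow\hat H^{s+t}(\GG,W\otimes A_i).$$
Take $W=M\otimes S$ with $M\in\TT^0$. By Lemma 6,
$$\dim\hat H^j(\GG,M\otimes S\otimes A)\le\sum_{i\in I}\sum_{s=0}^{\dim Y}\dim H^s\bigl(Y,\LL_M\otimes\HH^{j-s}(S)(i)\bigr).\tag 4-2$$

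Only finitely many sheaves $\HH^{j-s}(S)(i)$ arise from (4-1), and they do not depend on $M$. The line bundles in $\Pic^0Y$ form a family over a scheme of finite type. By semicontinuity, the right side of (4-1) is bounded as long as $\LL_M\in\Pic^0Y$.

Represent the class by a module $M$ without projective summands. Then $\hat H^0(\GG,M\otimes S^*)=\Hom_H(S,M)$, whose dimension is the length of the socle of $M$. So this length is bounded, and hence so is $\dim M$. Now apply (a).
\qed\enddemo

\proclaim{Theorem 2} The group of endotrivial modules of a finite group scheme over any field is finitely generated.
\endproclaim
\demo{Proof} By the Noether--Deuring theorem, extension of scalars to the algebraic closure is injective on $\TT$. So we may assume the field algebraically closed. If $H$ is semisimple the group is trivial.

Otherwise, by Lemmas 6 and 7, the homomorphism $\TT^0\to\Pic Y/\Pic^0Y$ has finite kernel. Its target is finitely generated by the N\'eron--Severi theorem. Hence $\TT^0$ is finitely generated, and by Lemma 5 so is $\TT(H)$.
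\qed\enddemo

\remark{Remark} The proof bounds the rank of $\TT(H)$ by the Picard number of $Y$ plus the number of connected components of the locus where $\kk$ is not periodic over $E_y$. Unlike Theorem 1, it does not produce generators.
\endremark

\Refs\widestnumber\key{BIKP}
\ref\key AM\by J. F. Adams and H. R. Margolis\paper Modules over the Steenrod algebra\jour Topology\vol10\yr1971\endref
\ref\key APW\by H. H. Andersen, P. Polo and K. Wen\paper Representations of quantum algebras\jour Invent. Math.\vol104\yr1991\endref
\ref\key AW\by H. H. Andersen and K. Wen\paper Representations of quantum algebras. The mixed case\jour J. reine angew. Math.\vol427\yr1992\endref
\ref\key An\by N. Andruskiewitsch\paper Notes on extensions of Hopf algebras\jour Canad. J. Math.\vol48\yr1996\endref
\ref\key Ba\by P. Balmer\paper Picard groups in triangular geometry and applications to modular representation theory\jour Trans. Amer. Math. Soc.\vol362\yr2010\endref
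\ref\key BBC\by P. Balmer, D. Benson and J. Carlson\paper Gluing representations via idempotent modules and constructing endotrivial modules\jour J. Pure Appl. Algebra\vol213\yr2009\endref
\ref\key BIKP\by D. Benson, S. Iyengar, H. Krause and J. Pevtsova\paper Stratification for module categories of finite group schemes\jour J. Amer. Math. Soc.\vol31\yr2018\endref
\ref\key CFP\by J. Carlson, E. Friedlander and J. Pevtsova\paper Vector bundles associated to Lie algebras\jour J. reine angew. Math.\vol716\yr2016\endref
\ref\key CN 1\by J. Carlson and D. Nakano\paper Endotrivial modules for finite group schemes\jour J. reine angew. Math.\vol653\yr2011\endref
\ref\key CN 2\bysame\paper Endotrivial modules for finite group schemes II\jour Bull. Inst. Math. Acad. Sinica (N.S.)\vol7\yr2012\endref
\ref\key CT\by J. Carlson and J. Th\'evenaz\paper The classification of torsion endo-trivial modules\jour Ann. of Math.\vol162\yr2005\endref
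\ref\key CK\by W. Chin and L. Krop\paper Quantized hyperalgebra of rank 1\paperinfo arXiv preprint\yr2004\endref
\ref\key CPS\by E. Cline, B. Parshall and L. Scott\paper On injective modules for infinitesimal algebraic groups I\jour J. London Math. Soc.\vol31\yr1985\endref
\ref\key Da\by E. Dade\paper Endo-permutation modules over $p$-groups I, II\jour Ann. of Math.\vol107, 108\yr1978\endref
\ref\key DK\by C. De Concini and V. Kac\paper Representations of quantum groups at roots of 1\jour Progr. Math.\vol92\yr1990\endref
\ref\key dJ\by A. J. de Jong\paper Smoothness, semi-stability and alterations\jour Publ. Math. IH\'ES\vol83\yr1996\endref
\ref\key DT\by Y. Doi and M. Takeuchi\paper Cleft comodule algebras for a bialgebra\jour Comm. Algebra\vol14\yr1986\endref
\ref\key FP 1\by E. Friedlander and J. Pevtsova\paper Representation-theoretic support spaces for finite group schemes\jour Amer. J. Math.\vol127\yr2005\endref
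\ref\key FP 2\bysame\paper $\Pi$-supports for modules for finite group schemes\jour Duke Math. J.\vol139\yr2007\endref
\ref\key GG\by R. Gordon and E. Green\paper Graded Artin algebras\jour J. Algebra\vol76\yr1982\endref
\ref\key Ja\by J. C. Jantzen\book Representations of algebraic groups\bookinfo 2nd ed.\publ Amer. Math. Soc.\yr2003\endref
\ref\key Lu 1\by G. Lusztig\paper Quantum groups at roots of 1\jour Geom. Dedicata\vol35\yr1990\endref
\ref\key Lu 2\bysame\book Introduction to quantum groups\publ Birkh\"auser\yr1993\endref
\ref\key Or\by D. Orlov\paper Remarks on generators and dimensions of triangulated categories\jour Moscow Math. J.\vol9\yr2009\endref
\ref\key Pu\by L. Puig\paper Affirmative answer to a question of Feit\jour J. Algebra\vol131\yr1990\endref
\endRefs

\enddocument
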